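# Discrete Morse vectors and PL handles: a proof by hyperplane cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti proved that the handle vectors of a PL manifold are exactly the discrete Morse vectors of its PL triangulations, and that each occurs on an iterated barycentric subdivision of any given PL triangulation. We give a short elementary proof. Cutting a complex along a hyperplane preserves discrete Morse vectors, and every subdivision of a simplicial complex can be cut into an iterated derived subdivision of that complex. This gives one direction. For the other, we write down the handles in coordinates.

## 1. The theorem and its earlier proofs

A *PL triangulation* of a PL manifold $M$ is a simplicial complex PL homeomorphic to $M$. If a topological manifold has several PL structures, the theorem applies to each. We write $\operatorname{sd}^r$ for the $r$-fold barycentric subdivision.

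**Theorem 1** (Benedetti [6, Theorems 2.1, 2.2, 2.28]). *Let $M$ be a compact PL $d$-manifold, with or without boundary, and let $T$ be any PL triangulation of $M$. For $c=(c_0,\dots,c_d)$ the following are equivalent.*

- **(a)** *$M$ has a PL handle decomposition with $c_i$ handles of index $i$.*
- **(b)** *Some PL triangulation of $M$ has a discrete Morse function with $c_i$ critical $i$-faces.*
- **(c)** *For all large $r$, the complex $\operatorname{sd}^rT$ has such a function.*

*If these conditions hold, then for all large $r$:*

- **(d)** *$\operatorname{sd}^rT$ has a discrete Morse function whose critical faces are all the boundary faces and $c_{d-i}$ interior $i$-faces for each $i$.*
- **(e)** *$\operatorname{sd}^rT$ has a decomposition as in (a) whose handles are subcomplexes.*

*Finally, (b) does not in general imply (a) if non-PL triangulations are allowed.*

**Earlier work.** Gallais [10] realized smooth Morse vectors as discrete Morse vectors on some triangulation. Benedetti [6] repaired a gap in that argument and proved Theorem 1. His passage from handles to discrete Morse functions has three ingredients:

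1. the Adiprasito–Benedetti theorem that PL balls become shellable after barycentric subdivisions [1];
2. gluing lemmas, applied in a double induction on the dimension and the number of handles;
3. the duality theory of [5].

His converse uses Whitehead's regular neighbourhood theorem and another shelling theorem from [1].

The first ingredient has substitutes. The shortest I know combines the convex liftings of Adiprasito and Izmestiev [4] with Bruggesser–Mani shellings. Another is the collapsibility theorem for subdivided convex complexes [2], proved by induction through spherical complexes.

**What is new.** The contribution is the proof. The proof of (a)–(e) uses no shellability or collapsibility theorem, no convex lifting, no duality theory and no induction on dimension. Its only inputs are the textbook facts (P1)–(P3) below.

The new step is Proposition 4. Zeeman's lemma [16, Ch. 1, Lemma 4] says that any subdivision $L$ of $K$ is refined by an iterated derived subdivision of $K$. We show that this refinement can be reached from $L$ by hyperplane cuts alone. This gives a transfer theorem for arbitrary pairs of complexes (Theorem 5). The transfer theorem could also be derived from the deeper results of [2], and its special case for collapsible complexes is one of the main theorems of [1].

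## 2. Conventions

A *complex* is a finite polytopal complex in a Euclidean space. Cells are nonempty. Their relative interiors, the *open cells*, partition the underlying space $|K|$. The symbol $\cong$ denotes PL homeomorphism, and $*$ denotes join.

A *derived subdivision* of a simplicial complex $K$ has one vertex $p_\gamma$ in the relative interior of each simplex $\gamma$. Its simplices correspond to chains of simplices of $K$. Every $r$-fold derived subdivision is isomorphic to $\operatorname{sd}^rK$, compatibly with the subcomplexes of $K$.

**Morse filtrations.** Let $A$ be a possibly empty subcomplex of $K$. A *Morse filtration* of $(K,A)$ is a chain of subcomplexes from $A$ to $K$ in which each step adds either

- one cell, called *critical*, or
- a *pair* of cells $(F,C)$, where $F$ is a facet of $C$.

We say that $(K,A)$ *has vector* $c$ if some Morse filtration has $c_i$ critical $i$-cells for each $i$. We abbreviate $(K,\emptyset)$ to $K$.

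A discrete Morse function, as defined in [6], is a weakly increasing function on the face poset whose nonempty fibres are single critical cells or two nested cells. Its sublevel sets form a Morse filtration of $K$. Conversely, the time at which a Morse filtration adds a cell is a discrete Morse function. So (b) and (c) say that the complexes in question have vector $c$.

For (d), it suffices to show that $(\operatorname{sd}^rT,\operatorname{sd}^r\partial T)$ has vector $(c_d,\dots,c_0)$, since the boundary faces can be added first, one at a time.

**Handles.** Let $\Delta^k$ be the $k$-simplex. A *PL handle decomposition* is a chain of compact PL $d$-manifolds $\emptyset=M_0\subset\dots\subset M_n=M$, where $M_j=M_{j-1}\cup H_j$, the intersection $H_j\cap M_{j-1}$ lies in $\partial M_{j-1}$, and
$$(H_j,\;H_j\cap M_{j-1})\cong(\Delta^k\times\Delta^{d-k},\;\partial\Delta^k\times\Delta^{d-k}).$$
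Here $k=k_j$ is the *index* of the handle $H_j$. Remark 7 compares this standard definition with the wording in [6].

**Textbook facts.** We use the following from [14, Chapters 2 and 3].

- **(P1)** After simplicial subdivision, finitely many given subpolyhedra become subcomplexes, and a given PL homeomorphism becomes simplicial. In a PL triangulation of a $d$-manifold, the link of a $k$-simplex is a PL sphere or ball of dimension $d-k-1$.
- **(P2)** (Newman) The closure of the complement of a PL $n$-ball in a PL $n$-sphere is a PL $n$-ball.
- **(P3)** Let a compact PL $d$-manifold $N$ meet a PL $d$-ball $H$ in a PL $(d-1)$-manifold lying in both boundaries. Then $N\cup H$ is a PL $d$-manifold. If $N\cap H$ is a PL ball, then $N\cup H\cong N$.

## 3. Cuts

Let $h:|K|\to\mathbb R$ be affine on each cell of $K$. We say that $h$ *crosses* a cell if it takes both positive and negative values on it. *Cutting* $K$ by $h$ replaces each crossed cell $C$ by the three cells
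$$C^+=C\cap\{h\ge0\},\qquad C^-=C\cap\{h\le0\},\qquad C^0=C\cap\{h=0\}.$$
The result is a subdivision of $K$. Its open cells are the nonempty intersections of the open cells of $K$ with the sets $\{h>0\}$, $\{h<0\}$ and $\{h=0\}$.

The first lemma is a version of Forman's invariance under bisection [9, §12].

**Lemma 2.** *If $(K,A)$ has vector $c$, then it still has vector $c$ after a cut.*

*Proof.* Take a Morse filtration, and keep every step that involves no crossed cell. If a facet of $C$ is crossed, then so is $C$. Hence there are three other kinds of step, which we replace as follows.

| Old step | New steps, in order |
|---|---|
| critical cell $C$, crossed | pair $(C^0,C^-)$; critical cell $C^+$ |
| pair $(F,C)$, only $C$ crossed, say $h\ge0$ on $F$ | pairs $(C^0,C^-)$, $(F,C^+)$ |
| pair $(F,C)$, both crossed | pairs $(F^0,C^0)$, $(F^-,C^-)$, $(F^+,C^+)$ |

In the second row, $h$ does not vanish identically on the facet $F$, because it crosses $C$. So $F$ is a facet of $C^+$ and is not a face of $C^-$.

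In each row, every face of a listed cell either lies in the part built before the old step, or is listed no later than that cell. Thus we have a Morse filtration, and its critical cells have the same dimensions as before. ∎

To *bisect* an edge $uv$ of a simplicial complex at an interior point $p$, split each simplex containing $uv$ in two, by substituting $p$ for $u$ or for $v$. **A bisection is a cut:** use the simplexwise affine function that is $1$ at $u$, zero at $p$, and zero at all vertices other than $u$ and $v$.

The next lemma combines two ideas. One is Zeeman's choice of derived vertices on a hyperplane [16]. The other is the observation of Lutz and Nevo [13] that barycentric subdivision factors into edge bisections. Our order of bisections is the one used for joins in [1].

**Lemma 3.** *Let $K$ be a simplicial complex, and let $h$ be affine on its simplices. Some sequence of edge bisections turns $K$ into a derived subdivision of $K$ in which $h$ crosses no simplex.*

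*Proof.* We use induction on the number of vertices, the case of at most one vertex being trivial. Split the vertices into two nonempty sets $P$ and $Q$. If $h$ takes both signs, let $P$ consist of the vertices where $h>0$. Otherwise split arbitrarily.

By induction, bisections turn the subcomplexes induced on $P$ and on $Q$ into derived subdivisions, with vertices $p_\alpha$ and $p_\beta$ respectively. Perform the same bisections in $K$. The resulting complex $J$ has the simplices
$$s=[p_{\alpha_1},\dots,p_{\alpha_m},p_{\beta_1},\dots,p_{\beta_n}],$$
where $\alpha_1\subsetneq\dots\subsetneq\alpha_m$ have their vertices in $P$, $\ \beta_1\subsetneq\dots\subsetneq\beta_n$ have their vertices in $Q$, and all are faces of one simplex of $K$.

Consider a simplex $\gamma=\alpha*\beta$ of $K$ with nonempty parts $\alpha$ in $P$ and $\beta$ in $Q$. Choose $p_\gamma$ in the interior of the edge $p_\alpha p_\beta$ of $J$. This point lies in the relative interior of $\gamma$. If $h$ crosses $\gamma$, then $h(p_\alpha)>0>h(p_\beta)$, and we choose $p_\gamma$ so that $h(p_\gamma)=0$. Now bisect all these edges at these points, in order of decreasing $\dim\gamma$.

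We claim that each simplex $s$ of $J$ is divided into simplices that correspond to chains in $K$. This is clear if $m=0$ or $n=0$. Otherwise, put $\gamma=\alpha_m*\beta_n$. The first edge of $s$ to be bisected is $p_{\alpha_m}p_{\beta_n}$. This splits $s$ into two cones with apex $p_\gamma$, whose bases are the facets of $s$ omitting $p_{\alpha_m}$ and $p_{\beta_n}$ respectively.

All later bisections are at edges of $J$, so they subdivide these cones by subdividing their bases. The bases lie in $\partial\gamma$. By induction on $m+n$, they are divided into simplices corresponding to chains of proper faces of $\gamma$. This proves the claim. The resulting complex covers $|K|$, so it is the derived subdivision with vertices $p_\gamma$.

Finally, suppose that $h$ crossed one of its simplices. Then $h(p_\delta)h(p_\gamma)<0$ for some $\delta\subset\gamma$. But then $h$ crosses $\gamma$, so $h(p_\gamma)=0$, a contradiction. ∎

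Given a complex $L$, write each of its cells as an intersection of finitely many half-spaces $\{h\ge0\}$ of the ambient space. Call the affine functions used the *walls* of $L$. We need one observation:

> **(∗)** If $|L'|=|L|$ and no wall of $L$ crosses a cell of $L'$, then $L'$ subdivides $L$.

Indeed, given $C\in L'$, choose $D\in L$ containing a relative interior point of $C$. Each wall defining $D$ is nonnegative at that point and does not cross $C$, so it is nonnegative on $C$. Hence $C\subset D$.

**Proposition 4.** *Let $L$ be a polytopal subdivision of a simplicial complex $K$. For all large $r$, some $r$-fold derived subdivision of $K$ is obtained from $L$ by a sequence of cuts.*

*Proof.* Let $r$ be at least the number of walls of $L$. List the walls as $h_1,\dots,h_r$, padding the list with zero functions. Starting from $K$, apply Lemma 3 to $h_1,\dots,h_r$ in turn. This gives a sequence of cuts from $K$ to an $r$-fold derived subdivision $K'$. By (∗), $K'$ subdivides $L$.

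Now apply the same sequence of cuts to $L$. This is allowed, because at each stage the complex obtained from $L$ subdivides the one obtained from $K$. The final open cells are the nonempty intersections of open cells of $L$ with open cells of $K'$. Since $K'$ subdivides $L$, these are just the open cells of $K'$. ∎

**Theorem 5 (transfer).** *Let $(L,B)$ be a pair of complexes with vector $c$. Let $(K,A)$ be a pair of simplicial complexes with $(|K|,|A|)\cong(|L|,|B|)$. Then $(\operatorname{sd}^rK,\operatorname{sd}^rA)$ has vector $c$ for all large $r$.*

*Proof.* By (P1), the homeomorphism maps each cell of some subdivision $S$ of $L$ affinely into a simplex of $K$. Cut $L$ by the walls of $S$. By (∗), the result subdivides $S$, so its image is a polytopal subdivision of $K$. By Proposition 4, further cuts turn this image into an $r$-fold derived subdivision of $K$. By Lemma 2, the pair has vector $c$ throughout. ∎

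## 4. From handles to discrete Morse functions

Theorem 5 gives (b) ⇒ (c), and (c) ⇒ (b) is trivial.

Assume (a), and identify $M$ with $|T|$. By (P1), choose a simplicial subdivision $K$ of $T$ in which all handles are subcomplexes. Proposition 4, applied to this subdivision, gives (e).

**Proof of (b).** Give the model handle
$$(\Delta^k\times\Delta^{d-k},\;\partial\Delta^k\times\Delta^{d-k})$$
its product cell structure, and fix a vertex $v$ of $\Delta^{d-k}$. First add the critical cell $\Delta^k\times v$. Then add the pairs
$$\big(\Delta^k\times G,\;\Delta^k\times(v*G)\big),$$
where $G$ runs through the faces of $\Delta^{d-k}$ not containing $v$, in order of increasing dimension. This is a Morse filtration with exactly one critical cell, of dimension $k$.

By Theorem 5, for large $r$ each pair $(H_j,H_j\cap M_{j-1})$, triangulated by $\operatorname{sd}^rK$, has a Morse filtration with exactly one critical cell, of dimension $k_j$. Taking unions with $M_{j-1}$ gives such a filtration of $(M_j,M_{j-1})$. Concatenating these filtrations shows that $\operatorname{sd}^rK$ has vector $c$. ∎

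**Proof of (d).** Start from $\partial M$ and add the handles in the order $H_n,\dots,H_1$. The handle $H_j$, of index $k$, meets
$$\partial M\cup H_n\cup\dots\cup H_{j+1}=M\setminus\operatorname{int}M_j$$
in $H_j\cap\partial M_j=\Delta^k\times\partial\Delta^{d-k}$. This is the model handle with its two factors exchanged, so it contributes one critical $(d-k)$-cell.

Thus $(\operatorname{sd}^rK,\operatorname{sd}^r\partial K)$ has vector $(c_d,\dots,c_0)$ for large $r$. Theorem 5 transfers this vector to all sufficiently high barycentric subdivisions of $(T,\partial T)$. ∎

## 5. From discrete Morse functions to handles

We prove (b) ⇒ (a). Let $K$ be a PL triangulation of $M$ with vector $c$. As in the classical construction [14, Ch. 6], each simplex gives a handle, and the two handles of a pair cancel. We use product coordinates, modelled on Edelsbrunner's mixed complex [8], in which all the intersections can be read off.

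Realize $K$ in $\mathbb R^V$ by barycentric coordinates, where $V$ is its vertex set. The *dual cell* of a $k$-simplex $\sigma$ is
$$D_\sigma=\{y\in|K| : y_v=\max\nolimits_u y_u\text{ for every vertex }v\text{ of }\sigma\}.$$
It is the subcomplex of $\operatorname{sd}K$ given by the chains whose members all contain $\sigma$. Hence it is a cone over a copy of the subdivided link of $\sigma$, and by (P1) it is a PL $(d-k)$-ball. If $\sigma\subsetneq\tau$, then $D_\tau$ lies in the base of this cone, and so in $\partial D_\sigma$. All of this also holds for simplices in $\partial K$.

Put
$$H_\sigma=\sigma\times D_\sigma,\qquad Z=\bigcup_{\sigma\in K}H_\sigma\subset\mathbb R^V\times\mathbb R^V.$$
Each $H_\sigma$ is a PL $d$-ball. A point $(x,y)\in|K|\times|K|$ lies in $Z$ exactly when $y_v=\max_u y_u$ for every $v$ with $x_v>0$.

**Lemma 6.** *The map $(x,y)\mapsto(x+y)/2$ is a PL homeomorphism $Z\to|K|$.*

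*Proof.* For $(x,y)\in Z$, the support of $x$ lies in that of $y$. So $z=(x+y)/2$ lies in $|K|$. Put $t=\max_u y_u$. Considering separately the cases $x_v>0$ and $x_v=0$, we find
$$y_v=\min(2z_v,t),\qquad x_v=2z_v-y_v.$$

Conversely, let $z\in|K|$. As $t$ runs from $0$ to $2\max_v z_v$, the sum $\sum_v\min(2z_v,t)$ increases continuously and strictly from $0$ to $2$, and afterwards it is constant. So it equals $1$ for exactly one $t$. For that $t$, the displayed formulas define a point of $Z$ over $z$.

The map is therefore a bijection of compact polyhedra, and it is the restriction of a linear map. ∎

For a subcomplex $A\subset K$, put
$$N(A)=\bigcup_{\sigma\in A}H_\sigma=\{(x,y)\in Z: x\in|A|\}.$$
Then $N(K)=Z\cong M$. For every $\sigma\in K$ we have
$$H_\sigma\cap N(A)=(\sigma\cap|A|)\times D_\sigma.\tag{1}$$

Let $A$ run through a Morse filtration of $K$ with vector $c$. We show by induction that *$N(A)$ is a PL $d$-manifold with a handle decomposition that has one $k$-handle for each critical $k$-simplex in $A$.*

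At each step we add a $d$-ball $H\subset Z$ to a $d$-manifold $N\subset Z$, with $N\cap H\subset\partial H$. Then $N\cap H\subset\partial N$ automatically. Indeed, $\operatorname{int}N$ is open in $Z$ and misses $\operatorname{int}H$, so it misses $H$.

**A critical $k$-simplex $\sigma$ is added to $A$.** By (1), $H_\sigma=\sigma\times D_\sigma$ meets $N(A)$ in $\partial\sigma\times D_\sigma$. So it is a $k$-handle, and the union is a PL manifold by (P3).

**A pair $(\sigma,\tau)$ is added to $A$.** Let $k=\dim\sigma$. We attach $H_\tau$ first. The set $\tau\cap|A|$ is the union of the facets of $\tau$ other than $\sigma$, which is a PL $k$-ball. By (1), $H_\tau$ meets $N(A)$ in a PL $(d-1)$-ball in $\partial H_\tau$.

Next we attach $H_\sigma$. It meets $N(A)\cup H_\tau$ in
$$R=(\partial\sigma\times D_\sigma)\cup(\sigma\times D_\tau).$$
By (P2), the closure $E$ of $\partial D_\sigma\setminus D_\tau$ is a PL $(d-k-1)$-ball. The set $R$ is the closure of the complement of the $(d-1)$-ball $\sigma\times E$ in the sphere
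$$\partial H_\sigma=(\partial\sigma\times D_\sigma)\cup(\sigma\times\partial D_\sigma).$$
So $R$ is a PL $(d-1)$-ball, again by (P2).

Two applications of (P3) give $N(A\cup\{\sigma,\tau\})\cong N(A)$. We carry the handle decomposition across this homeomorphism.

This completes the induction, and with it the proof of (a)–(e). ∎

**Remark 7.** The definition in [6] asks only that a $k$-handle $H$ be a ball attached to $N$ along a copy $R\subset\partial H$ of $S^{k-1}\times\Delta^{d-k}$. As in the proofs there, we take this to mean a PL copy. It may be knotted in $\partial H$, but this gives no new handle vectors.

To see this for $k\ge1$, insert a collar, so that $N\cup H\cong N\cup(R\times[0,1])\cup H$. Split $S^{k-1}$ into hemispheres $E_-$ and $E_+$. By (P3), attaching first $E_-\times\Delta^{d-k}\times[0,1]$ and then $H$ does not change the PL type of $N$. The remaining piece $(E_+\times[0,1])\times\Delta^{d-k}$ is attached along $\partial(E_+\times[0,1])\times\Delta^{d-k}$. It is therefore a $k$-handle in our sense.

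## 6. Non-PL triangulations and smooth manifolds

**The last assertion of Theorem 1.** Benedetti quotes a five-dimensional example from [3]. Here is a six-dimensional example that is quick to verify. It uses two classical theorems, neither of which was needed above.

- The double suspension of a homology $3$-sphere is homeomorphic to $S^5$ (Edwards and Cannon; see [7]).
- A topological manifold $X$ of dimension at least $6$, possibly with boundary, has a PL structure if $H^4(X;\mathbb Z/2)=0$ (Kirby and Siebenmann [12]).

Let $\Sigma$ be a triangulated Poincaré homology sphere, let $C=v*\Sigma$ be its cone, and put $X=\partial\Delta^3\times C$. The space $\mathbb R\times(C\setminus\Sigma)$ is homeomorphic to an open subset of the double suspension of $\Sigma$. Hence $X$ is a topological $6$-manifold with boundary $S^2\times\Sigma$. It is homotopy equivalent to $S^2$, so it has a PL structure.

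The subcomplex $\partial\Delta^3\times v$ has vector $(1,0,1)$. The remaining product cells form the pairs $(E\times G,\,E\times(v*G))$, with $E\in\partial\Delta^3$ and $G\in\Sigma$. Add these in order of increasing dimension. Then, by Theorem 5, some simplicial subdivision of this product complex has vector $c=(1,0,1,0,0,0,0)$.

Suppose that $c$ were a handle vector for some PL structure on $X$. By the proof of (d), $X$ would arise from $\partial X$ by inverse collapses and by attaching cells of dimensions $4$ and $6$. These operations preserve the fundamental group. But $\pi_1(X)$ is trivial, while $\pi_1(\partial X)=\pi_1(\Sigma)$ is not. This completes the proof of Theorem 1. ∎

**Smooth Morse vectors.** The smooth statements of [6] follow from Theorem 1 and the same classical comparison of smooth and PL handles that is used there.

- A smooth handle decomposition induces a PL handle decomposition with the same vector, for the compatible Whitehead PL structure [15]. Hence every smooth Morse vector is a discrete Morse vector of $\operatorname{sd}^rT$, for every triangulation $T$ of that PL structure and all large $r$.
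- For $d\le7$, a PL handle decomposition gives a smooth one with the same vector, for some compatible smooth structure (Munkres and Hirsch; see [11]). Hence, in these dimensions, every discrete Morse vector of a PL triangulation is a smooth Morse vector.
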